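\documentclass[12pt]{amsart}

\newcommand{\R}{{\bf R}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Kronecker approximations of the joint spectral radius]{A direct proof of the Kronecker approximations of the joint spectral radius}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Abstract. Blondel and Nesterov proved that, for $m$ matrices with a
common invariant proper cone, the number
$$\rho^{1/k}(A_1^{\otimes k}+\cdots+A_m^{\otimes k})$$
approximates the joint spectral radius with relative accuracy
$m^{-1/k}$. They obtained similar guarantees for arbitrary matrices by
semi-definite lifting. We derive these results, with the same
constants, from one estimate on the entries of a matrix.

The cone serves only to choose two bases, one in the cone and one in
its dual. Between these bases every product of the matrices has
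non-negative entries, and the theorem reduces to comparing a sum of
non-negative numbers with its largest term. The proof needs no cone in
the lifted space, no monotone norm and no spectral information about
Kronecker products.

\section{Introduction}

Let $A_1,\ldots,A_m$ be real $n\times n$ matrices. For a word
$\sigma\in\{1,\ldots,m\}^t$ we write $|\sigma|=t$ and
$A_\sigma=A_{\sigma_t}\cdots A_{\sigma_1}$. The {\em spectral radius}
of one matrix and the {\em joint spectral radius} of the family
\cite{RS} are the growth rates
\begin{equation}\label{def}
\rho(A)=\lim_{t\to\infty}\|A^t\|^{1/t},\qquad
\rho(A_1,\ldots,A_m)=\limsup_{t\to\infty}\,\max_{|\sigma|=t}\|A_\sigma\|^{1/t}.
\end{equation}
Any norm on the vector space of matrices may be used here,
submultiplicative or not, because all such norms are equivalent and
constant factors disappear under $t$-th roots.

The first quantity is the largest modulus of an eigenvalue and is easy
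to compute. The second governs the stability of switched linear systems
and is NP-hard to approximate \cite{TB}. A number $\xi$ is said to
approximate $\rho$ with {\em relative accuracy} $\mu$ when
$\mu\xi\le\rho\le\xi$. Blondel and Nesterov \cite{BN} showed that any
fixed relative accuracy below one can be reached in polynomial time for
fixed $m$. Their main theorem concerns the sum of Kronecker powers
$$S_k=A_1^{\otimes k}+\cdots+A_m^{\otimes k}$$
and states that, if the $A_i$ leave a proper cone invariant, then
\begin{equation}\label{main}
m^{-1/k}\rho^{1/k}(S_k)\le\rho(A_1,\ldots,A_m)\le\rho^{1/k}(S_k)
\end{equation}
for every $k\ge1$ \cite[Theorem 3]{BN}. Its companion for arbitrary
matrices uses the operators $X\mapsto A_iXA_i^T$ on symmetric matrices
\cite[Theorem 5]{BN}.

The proof in \cite{BN} treats $k=1$ by means of a norm that is monotone
with respect to the cone, and then applies this case to the lifted
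family. For this one must show that the tensor powers of a proper cone
generate a proper cone, and compute the joint spectral radius of each
lifted family. Later work on general cones, such as \cite{J,OM,OM2},
continues to rely on the lemma about tensor powers of cones.

A second approach goes through the identity
\begin{equation}\label{prad}
\rho(S_k)=\lim_{t\to\infty}\Big(\sum_{|\sigma|=t}\|A_\sigma\|^k\Big)^{1/t},
\end{equation}
which holds when $k$ is even or there is an invariant proper cone.
Versions of it were found independently by Crisanti, Paladin and
Vulpiani \cite{CPV}, Protasov \cite{P} and Zhou \cite{Z}; we follow the
historical account in \cite[Section 3.1]{M}. The identity implies
(\ref{main}) at once, but it contains the whole difficulty, and we do
not use it. For even $k$ there are also proofs by a Lyapunov iteration,
due to Parrilo and Jadbabaie \cite{PJ}, and by rearranging the entries
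of $S_2^t$ into a positive semi-definite matrix, due to Pascoe
\cite{Pa}.

Our argument finds sums of $k$-th powers among the entries of $S_k^t$.
This device is not new: to our recollection it is the one Zhou uses for
even exponents, and we claim no novelty for that case. The expansion of
a power of a sum over words, and the pairing of a cone with its dual,
both occur in \cite{BN}. What we add is the observation that two fixed
bases make the entrywise argument work for {\em every} proper cone and
{\em every} $k$. We have not seen this reduction elsewhere. It removes
all the intermediate results just described, and leaves one proof for
both the cone case and the even case.

The paper is organized as follows. Section \ref{cone} chooses the two
bases and Section \ref{kron} proves (\ref{main}). These two sections are
the complete proof of the main theorem. In Section \ref{sdp} we read the
bounds for semi-definite liftings off the same computation, and in
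Section \ref{compl} we deduce the running time. Section \ref{disc}
contains some comments.

\section{Matrices leaving a cone invariant}\label{cone}

A {\em proper cone} is a closed convex cone $K\subseteq\R^n$ with
nonempty interior and with $K\cap(-K)=\{0\}$. Its dual is
$K^*=\{u: u^Tx\ge0\mbox{ for all }x\in K\}$. The only fact we need from
convexity is the separation theorem: if $x\notin K$, then $u^Tx<0$ for
some $u\in K^*$ \cite[Theorem 14.1]{R}.

\begin{lemma}\label{bases}
For every proper cone $K\subseteq\R^n$ there are invertible matrices
$U$ and $V$ such that $UAV$ has non-negative entries whenever
$AK\subseteq K$.
\end{lemma}

\begin{proof}
The cone $K$ spans $\R^n$ because it has an interior point. So does
$K^*$: if $x$ is orthogonal to $K^*$, then separation puts both $x$ and
$-x$ in $K$, and so $x=0$. Take a basis $u_1,\ldots,u_n$ in $K^*$ for
the rows of $U$, and a basis $v_1,\ldots,v_n$ in $K$ for the columns of
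$V$. Then $(UAV)_{pq}=u_p^TAv_q\ge0$, since $Av_q\in K$.
\end{proof}

In general one cannot take $U=V^{-1}$. For instance, the matrix
${\rm diag}(1,-1,-1)$ preserves the cone $x_1\ge|x_2|+|x_3|$ but has
negative trace, so it is not similar to a non-negative matrix. A
similarity is not needed, however, because we apply $U$ and $V$ to whole
products and never to their factors.

\section{Kronecker lifting}\label{kron}

The rows and columns of the {\em Kronecker power} $X^{\otimes k}$ are
indexed by $k$-tuples, and its entries are
$$(X^{\otimes k})_{(p_1,\ldots,p_k),(q_1,\ldots,q_k)}
=X_{p_1q_1}\cdots X_{p_kq_k}.$$
Multiplying out gives $(XY)^{\otimes k}=X^{\otimes k}Y^{\otimes k}$. In
particular, a Kronecker power of an invertible matrix is invertible. We
write $\|X\|_{\max}$ for the largest absolute value of an entry of $X$.

\begin{theorem}\label{t1}
Let $k\ge1$. If $A_1,\ldots,A_m$ leave a proper cone invariant, or if
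$k$ is even, then
$$\frac1m\,\rho(S_k)\le\rho^k(A_1,\ldots,A_m)\le\rho(S_k).$$
\end{theorem}

\begin{proof}
If there is an invariant proper cone, take $U,V$ from Lemma
\ref{bases}; otherwise take $U=V=I$. Put $B_\sigma=UA_\sigma V$ and
$\beta_t=\max_{|\sigma|=t}\|B_\sigma\|_{\max}$. Products of matrices
that preserve a cone also preserve it, so under either hypothesis the
$k$-th power of every entry of every $B_\sigma$ is non-negative.
Expanding $S_k^t$ gives
$$U^{\otimes k}S_k^t\,V^{\otimes k}=\sum_{|\sigma|=t}B_\sigma^{\otimes k}.$$
Each entry of this matrix is a sum of $m^t$ terms of absolute value at
most $\beta_t^k$. The entry in row $(p,\ldots,p)$ and column
$(q,\ldots,q)$ is
\begin{equation}\label{entry}
\sum_{|\sigma|=t}\big((B_\sigma)_{pq}\big)^k .
\end{equation}
Its terms are non-negative, and for a suitable pair $(p,q)$ one of them
equals $\beta_t^k$. Hence
$$\beta_t^k\le\|U^{\otimes k}S_k^t\,V^{\otimes k}\|_{\max}\le m^t\beta_t^k .$$
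Since $U$ and $V$ are invertible, $X\mapsto\|UXV\|_{\max}$ and
$Y\mapsto\|U^{\otimes k}YV^{\otimes k}\|_{\max}$ are norms. Take $t$-th
roots and apply (\ref{def}) with these two norms.
\end{proof}

Taking $k$-th roots gives (\ref{main}), and $m^{-1/k}\to1$ gives the
limit formula of \cite{BN}.

\begin{corollary}
If $A_1,\ldots,A_m$ leave a proper cone invariant, and in particular if
their entries are non-negative, then
$$\rho(A_1,\ldots,A_m)=\lim_{k\to\infty}
\rho^{1/k}(A_1^{\otimes k}+\cdots+A_m^{\otimes k}).$$
For arbitrary real matrices the same holds along even $k$. \qed
\end{corollary}

\section{Semi-definite lifting}\label{sdp}

Theorem \ref{t1} already handles arbitrary matrices. The semi-definite
liftings of \cite{BN} do so with smaller operators, which are
restrictions of $S_k$. The entry (\ref{entry}) shows which restrictions
are allowed.

\begin{theorem}\label{t2}
Let $E\subseteq\R^{n^k}$ be an $S_k$-invariant subspace that contains
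$x^{\otimes k}$ for all $x\in\R^n$. Then Theorem \ref{t1} remains true
with $S_k$ replaced by its restriction $T$ to $E$.
\end{theorem}

\begin{proof}
The left inequality follows from $\rho(T)\le\rho(S_k)$. For the right
one, let $u_p^T$ be the rows of $U$ and $v_q$ the columns of $V$. As
$v_q^{\otimes k}\in E$, the entry (\ref{entry}) equals
$(u_p^{\otimes k})^T\,T^t\,v_q^{\otimes k}$. Thus
$\beta_t^k\le c\,\|T^t\|$ with $c$ independent of $t$, and we take
$t$-th roots.
\end{proof}

The {\em semi-definite lifting} $M_A$ of $A$ is the operator
$X\mapsto AXA^T$ on symmetric matrices. Consider a chain of liftings,
each of which replaces the current operator $L$ either by
$L^{\otimes l}$ or by $M_L$. Call $l$, respectively $2$, the degree of
the step, and call the product of these numbers the {\em degree} of the
chain.

\begin{corollary}\label{chain}
Let $L_1,\ldots,L_m$ be obtained from arbitrary real matrices
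$A_1,\ldots,A_m$ by the same chain of degree $k$, containing at least
one semi-definite lifting. Then
$$m^{-1/k}\rho^{1/k}\Big(\sum_{i=1}^m L_i\Big)\le\rho(A_1,\ldots,A_m)
\le\rho^{1/k}\Big(\sum_{i=1}^m L_i\Big).$$
In particular, $\rho^{1/2}(M_{A_1}+\cdots+M_{A_m})$ has relative
accuracy $1/\sqrt m$.
\end{corollary}

\begin{proof}
After steps of total degree $d$, the current operators are the
restrictions of the $A_i^{\otimes d}$ to a common invariant subspace $E$
containing every $x^{\otimes d}$. Indeed, this holds initially with
$d=1$ and $E=\R^n$. A Kronecker step replaces $E$ by $E^{\otimes l}$,
which contains $x^{\otimes dl}$. For a semi-definite step, note that the
matrices $yy^T$ span the symmetric matrices and that
$M_L(yy^T)=(Ly)(Ly)^T$. Identifying $yy^T$ with $y\otimes y$, this step
replaces $E$ by the span of $\{y\otimes y:y\in E\}$, which contains
$x^{\otimes 2d}$. The final degree $k$ is even, so Theorem \ref{t2}
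applies.
\end{proof}

This covers Theorem 5 of \cite{BN}, its recursive form ($k=2^l$ after
$l$ steps), and the mixed liftings $M_A^{\otimes l}$ and
$M_{A^{\otimes l}}$ of \cite[Section 5]{BN} ($k=2l$). The smallest
subspace allowed in Theorem \ref{t2} consists of the symmetric tensors
and has dimension $\binom{n+k-1}{k}$; this choice gives the reduced
bound of \cite{P,PJ}.

\section{Computational complexity}\label{compl}

\begin{corollary}
Let $m,n\ge2$ and $0<\epsilon<1$. The joint spectral radius of $m$ real
$n\times n$ matrices is approximated with relative accuracy $1-\epsilon$
by $\rho^{1/k}(S_k)$, for a matrix $S_k$ of size at most
$n^{4(\ln m)/\epsilon}$.
\end{corollary}

\begin{proof}
Let $k$ be the least even integer with $k\ge(\ln m)/\epsilon$. Then
$m^{-1/k}\ge e^{-\epsilon}\ge1-\epsilon$, so Theorem \ref{t1} gives the
accuracy. The size of $S_k$ is $n^k$, and
$k<2+(\ln m)/\epsilon<4(\ln m)/\epsilon$ because
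$(\ln m)/\epsilon>\ln2>2/3$.
\end{proof}

Forming $S_k$ takes $O(mkn^{2k})$ arithmetic operations, and
$m\le e^k\le n^{2k}$. What remains is one ordinary eigenvalue
computation, whose error can be absorbed by starting from $\epsilon/2$.
As in \cite{BN}, the total cost is therefore polynomial in
$n^{(\ln m)/\epsilon}$ and, for rational data, in the bit length of the
entries.

\section{Discussion}\label{disc}

Both constants in Theorem \ref{t1} are best possible for all $m$ and
$k$. The left inequality is an equality when all the $A_i$ equal $I$,
and the right one is an equality when $A_1=I$ and the other matrices
vanish. The pair $I,-I$ shows that the right inequality needs a
hypothesis when $k$ is odd. The proof of the left inequality uses none,
so we also recover the formula
$\rho(A_1,\ldots,A_m)=\limsup_k\rho^{1/k}(S_k)$ of Xu and Xiao \cite{XX}
for arbitrary real matrices.

The identity (\ref{prad}) also comes out of the proof of Theorem
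\ref{t1}. If we add the $n^2$ entries (\ref{entry}) instead of keeping a
single term, and use the triangle inequality for the upper bound, we get
$$\frac1{n^2}\sum_{|\sigma|=t}\|B_\sigma\|_{\max}^k
\le\|U^{\otimes k}S_k^t\,V^{\otimes k}\|_{\max}
\le\sum_{|\sigma|=t}\|B_\sigma\|_{\max}^k ,$$
and $t$-th roots give (\ref{prad}). The two bases thus also dispense
with tensor powers of cones in the approach through that identity.

The NP-hardness results of \cite{BN} and its application to ellipsoid
norms are separate statements, which we have not revisited.

\end{document}
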